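\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\fin}{\hfill$\diamondsuit$}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{On advection-diffusion equations with local defects in a periodic background: the optimal range of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the operator $-a_{ij}\partial_{ij}+b_j\partial_j$ on $\RR^d$, $d\geq2$, when $a$ and $b$ are periodic up to defects in $L^r$ and $L^s$. Blanc, Le Bris and Lions for $d\geq3$, and Huang and Ma for $d=2$, proved a whole-space estimate for $r,s<d$ and a centered periodic drift. We determine, for every periodic background, centered or not, exactly for which $r$ and $s$ such an estimate holds. The threshold is $N=d$ in the centered case and $N=d+1$ otherwise. It is attained, and the constant depends on the defect only through its norms. We construct correctors and an invariant measure for defects in the Lorentz space $L^{N,1}$. In the centered case we prove homogenization up to and including the critical exponent, with optimal rates below it.
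\end{abstract}

\section{Introduction}

This article is concerned with the advection-diffusion equation
\begin{equation}\label{eq:eps}
-a_{ij}(x/\varepsilon)\,\partial_{ij}u^\varepsilon+\varepsilon^{-1}b_j(x/\varepsilon)\,\partial_ju^\varepsilon=f
\end{equation}
in a smooth bounded domain $\Omega\subset\RR^d$, $d\geq2$, with $u^\varepsilon=0$ on $\partial\Omega$, and with the operator $L=-a_{ij}\partial_{ij}+b_j\partial_j$ on $\RR^d$, which describes it at the microscopic scale. The coefficients consist of a $\ZZ^d$-periodic background and a local defect,
\begin{equation}\label{eq:dec}
a=a^{per}+\tilde a,\qquad b=b^{per}+\tilde b .
\end{equation}
Our standing assumption is that, for some $0<\alpha<1$, $\Lambda\geq1$ and $1\leq r,s<\infty$,
\begin{equation}\label{eq:hyp}
\left\{\begin{array}{l}
a\ \text{and}\ a^{per}\ \text{are symmetric and bounded below by}\ \Lambda^{-1}I,\\
a^{per},\ \tilde a,\ b^{per},\ \tilde b\ \text{have norm at most $\Lambda$ in}\ C^{0,\alpha}(\RR^d),\\
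\tilde a\in L^r(\RR^d),\qquad \tilde b\in L^s(\RR^d).
\end{array}\right.
\end{equation}
Accordingly we write $L=L_{per}+\tilde L$. Let $\langle\cdot\rangle$ denote the periodic average, let $m_{per}>0$ be the periodic solution of $L_{per}^*m_{per}=0$ with $\langle m_{per}\rangle=1$, and set
\[
\bar b=\langle m_{per}\,b^{per}\rangle .
\]
The background is called \emph{centered} if $\bar b=0$.

Without defect, the centered case is classical \cite{BLP}, and it can be reduced to the theory of Avellaneda and Lin \cite{AL}; see \cite{JZ}. Blanc, Le Bris and Lions studied local defects for equations in divergence form and for $b=0$ in \cite{BLL0,BLL1}, where any finite exponent $r$ is allowed. Rates of convergence in the divergence case are given in \cite{BJL}. For advection-diffusion, the central result of \cite{BLL2} is the estimate
\begin{equation}\label{eq:old}
\|\nabla u\|_{L^{q^*}}+\|D^2u\|_{L^{q^*}}\leq C\,\|Lu\|_{L^q\cap L^{q^*}},\qquad \frac1{q^*}=\frac1q-\frac1d,
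\end{equation}
for $d\geq3$, $q<d$ and $r,s<d$. It yields a corrector and an invariant measure. It is also remarked there that $r=d$ or $s=d$ can be allowed if $q<d/2$. The proof requires $q>1$ and $\bar b=0$; according to \cite{HM}, both restrictions are recorded in an erratum. Huang and Ma \cite{HM} recently extended these results to $d=2$, for $1<q,r,s<2$ and $\bar b=0$. In both works the constant depends on the defect in an unspecified way.

\medskip

Our purpose is to find the exact range of validity of this theory. Let $P$ be the orthogonal projection onto $\bar b^\perp$, so that $P=I$ in the centered case, and define
\begin{equation}\label{eq:N}
N=\begin{cases}d&\text{if }\bar b=0,\\ d+1&\text{if }\bar b\neq0,\end{cases}
\qquad\qquad \frac1{q^*}=\frac1q-\frac1N\quad(1\leq q<N).
\end{equation}
From now on $q^*$ has this meaning. We prove that, for any given background, \eqref{eq:old} holds with this exponent for all defects in $L^r\times L^s$ \emph{if and only if}
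\begin{equation}\label{eq:range}
q>1,\qquad s\leq N,\qquad\text{and}\qquad \big(\,r\leq N\ \text{ or }\ Pb^{per}\equiv0\,\big).
\end{equation}
In this range the constant depends on the defect only through its norms. The reason for \eqref{eq:range} is that the defect acts at large scales through a single vector field $\beta$, defined in \eqref{eq:beta} below. The condition that matters is $\beta\in L^N$, while $\tilde a$ and $\tilde b$ themselves may have arbitrary finite exponents.

When $\beta$ belongs to the Lorentz space $L^{N,1}$, we obtain strictly sublinear correctors and an invariant measure asymptotic to $m_{per}$. In the centered case, the solution of \eqref{eq:eps} converges uniformly to the periodic homogenized limit as soon as $\beta\in L^d$, although such an invariant measure may then fail to exist.

The continuation argument and the construction of the invariant measure by duality come from \cite{BLL1,BLL2}. Our analysis of $L_{per}$ uses Bloch waves, for which we refer to \cite{CV} and, for non-self-adjoint operators, to \cite{MT}. The use of harmonic coordinates in the centered planar case is taken from \cite{HM}. A bound depending only on the critical norm of a coefficient was obtained by concentration-compactness in \cite{NRT}, for a $\bar\partial$ operator. As there, our constants are not explicit.

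\medskip

Section~\ref{sec:est} contains the estimate (Proposition~\ref{prop:main}), the construction of the correctors and the proof that \eqref{eq:range} is necessary (Proposition~\ref{prop:sharp}). The invariant measure is built in Section~\ref{sec:inv}. Section~\ref{sec:hom} returns to equation \eqref{eq:eps}.

\section{The central estimate}\label{sec:est}

We write $\|\cdot\|_t$ for the norm of $L^t=L^t(\RR^d)$, $t'$ for the conjugate exponent, $Q=[0,1)^d$ and $\TT=\RR^d/\ZZ^d$. The function $V=|\tilde a|+|\tilde b|$ tends to zero at infinity, by \eqref{eq:hyp}. The maximum principle and the interior Schauder and $W^{2,t}$ estimates \cite{GT} are used freely. In particular, for $1<t<\infty$,
\begin{equation}\label{eq:int}
\|D^2u\|_{L^t(B_1(x))}\leq C\big(\|Lu\|_{L^t(B_2(x))}+\|\nabla u\|_{L^t(B_2(x))}\big),
\end{equation}
with $C$ depending only on $d,t,\alpha,\Lambda$.

For periodic $g$, the equation $L_{per}v=g$ has a periodic solution if and only if $\langle m_{per}g\rangle=0$. Let $w_j\in C^{2,\alpha}(\TT)$ solve $L_{per}w_j=\bar b_j-b_j^{per}$ with $\langle m_{per}w_j\rangle=0$, and let $\Phi(x)=x+w(x)$. Then $L_{per}\Phi=\bar b$. The \emph{effective drift of the defect} is
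\begin{equation}\label{eq:beta}
\beta=P\,L\Phi=P\big(-\tilde a_{ij}\,\partial_{ij}\Phi+\tilde b_j\,\partial_j\Phi\big).
\end{equation}

\begin{proposition}\label{prop:main}
Assume \eqref{eq:dec}-\eqref{eq:hyp} and $\beta\in L^N$. Let $1<q<N$. For every $f\in L^q$, the equation $Lu=f$ has a solution $u\in W^{2,q}_{loc}(\RR^d)$ with $\nabla u\in L^{q^*}$, unique up to an additive constant. It satisfies
\begin{equation}\label{eq:main1}
\|\nabla u\|_{q^*}+\|L_{per}u\|_q\leq C\|f\|_q
\end{equation}
and, if also $f\in L^{q^*}$,
\begin{equation}\label{eq:main2}
\|D^2u\|_{q^*}\leq C\big(\|f\|_q+\|f\|_{q^*}\big).
\end{equation}
The constant $C$ depends only on the periodic background, on $q,\alpha,\Lambda,r,s$, and on an upper bound for $\|\tilde a\|_r+\|\tilde b\|_s+\|\beta\|_N$.
\end{proposition}

\begin{remark}\label{rk:beta}\rm
Since $|\beta|\leq CV$ and $V$ is bounded, $\beta\in L^N$ whenever $r,s\leq N$. If $Pb^{per}\equiv0$, then $Pw=0$ and $\beta=P\tilde b$, so that $s\leq N$ suffices. No smallness is required.
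\end{remark}

We record two facts before the proof. First, for smooth $U$,
\begin{equation}\label{eq:two}
L_{per}(U+w_k\partial_kU)=\bar b\cdot\nabla U-c_{jk}\,\partial_{jk}U-w_k\,a^{per}_{ij}\partial_{ijk}U,
\end{equation}
where $c_{jk}=a^{per}_{jk}+2a^{per}_{jl}\partial_lw_k-b^{per}_jw_k$. Let $a^*$ be the symmetric part of $\langle m_{per}c\rangle$. Expanding $\langle m_{per}L_{per}((p\cdot w)^2)\rangle=0$ gives
\[
a^*p\cdot p=\big\langle m_{per}\,a^{per}\nabla(p\cdot\Phi)\cdot\nabla(p\cdot\Phi)\big\rangle,
\]
so $a^*$ is positive definite. Second, the Neumann series gives the following principle.
\begin{quote}
(N) Let $E$ be a linear operator of norm at most $1/2$ on each of two Banach spaces of functions. If $g$ lies in the first space and $g+Eg$ lies in both, then $g$ lies in the second.
\end{quote}

\noindent{\bf Proof of Proposition~\ref{prop:main}}

\medskip
\noindent{\it Step 1: the periodic operator.} Set $\nabla'=P\nabla$ and
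\[
\bar L=\bar b\cdot\nabla-a^*_{ij}\partial'_i\partial'_j,\qquad\text{with symbol}\quad \bar\lambda(\xi)=i\bar b\cdot\xi+a^*P\xi\cdot P\xi .
\]
Up to a linear change of variables, $\bar L$ is $-\Delta$ if $\bar b=0$. Otherwise it is the heat operator, with time running in the direction $\bar b$. It is homogeneous for the dilations $\delta_Rx=RPx+R^2(I-P)x$, whose Jacobian is $R^N$. Let $\Gamma$ be its usual fundamental solution and $K$ the convolution with $\nabla'\Gamma$. This kernel is homogeneous of degree $1-N$ and belongs to $L^{N',\infty}$. By O'Neil's inequality \cite{ON}, $K$ is bounded
\begin{equation}\label{eq:K}
L^q\to L^{q^*}\ \ (1<q<N),\qquad L^1\to L^{N',\infty},\qquad L^{N,1}\to C_0 ,
\end{equation}
where $C_0$ is the space of continuous functions vanishing at infinity.

We claim that there are linear operators $T,\mathcal R_1,\mathcal R_2$, commuting with integer translations, with the following properties. The operators $\mathcal R_k$ are bounded on $L^t$ for all $1<t<\infty$. For $g\in L^q$, $1<q<N$, the function $u=Tg$, defined modulo constants, solves $L_{per}u=g$ and satisfies
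\begin{equation}\label{eq:rep}
D^ku=h_j\,D^k\Phi_j+\mathcal R_kg\quad(k=1,2),\qquad h=K(m_{per}g).
\end{equation}

By density we may take $g\in C_c^\infty$. Its Bloch transform $g_\xi(x)=\sum_{z\in\ZZ^d}g(x+z)e^{-i\xi\cdot(x+z)}$ is periodic in $x$, and $\langle g_\xi\rangle=\hat g(\xi)$. For a family $M_\xi$ of operators on $L^t(\TT)$, put
\[
\Op(M)g(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{i\xi\cdot x}(M_\xi g_\xi)(x)\,d\xi ,
\]
so that $\Op(I)g=g$. We use two criteria for $\Op(M)$ to be bounded on $L^t(\RR^d)$.

(a) The family $e^{i\xi\cdot x}M_\xi e^{-i\xi\cdot x}$, acting on $L^t(Q)$, extends to a smooth $2\pi\ZZ^d$-periodic function of $\xi$. Indeed, $\Op(M)$ is then a convolution on $\ell^t(\ZZ^d;L^t(Q))$ with a summable operator-valued kernel.

(b) $M_\xi=\sigma(\xi)\psi_\xi\ell_\xi$, where $\sigma$ is a Fourier multiplier of $L^t(\RR^d)$ supported in a small ball, and the functions $\psi_\xi$ and linear forms $\ell_\xi$ depend smoothly on $\xi$. Indeed, if $\chi_1$ is a cutoff equal to $1$ on that ball, then $\Op(M)=\Op(\chi_1\psi_\xi\langle\cdot\rangle)\circ\sigma(D)\circ\Op(\chi_1\ell_\xi)$, and (a) applies to the outer factors.

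The operator $L_\xi=e^{-i\xi\cdot x}L_{per}e^{i\xi\cdot x}:W^{2,t}(\TT)\to L^t(\TT)$ is Fredholm of index zero. It is invertible for $\xi\notin2\pi\ZZ^d$. To see this, let $v=e^{i\xi\cdot x}\phi$ solve $L_{per}v=0$, and let $x_0$ be a maximum point of $|v|$. The strong maximum principle, applied to ${\rm Re}\,(v\,\overline{v(x_0)})$, shows that $v$ is constant. Hence $v=0$.

The map $(\phi,\tau)\mapsto(L_\xi\phi+\tau,\langle m_{per}\phi\rangle)$ is invertible from $W^{2,t}(\TT)\times\mathbb C$ to $L^t(\TT)\times\mathbb C$ at $\xi=0$. It is therefore invertible, with smooth inverse, for small $\xi$, independently of $t$ by elliptic regularity. Let $(\phi_\xi,-\lambda(\xi))$ be the preimage of $(0,1)$ and $(F_\xi g,\ell_\xi g)$ that of $(g,0)$. Then $\ell_0=\langle m_{per}\,\cdot\rangle$ and, wherever $\lambda\neq0$,
\[
L_\xi^{-1}=F_\xi+\lambda(\xi)^{-1}\phi_\xi\,\ell_\xi .
\]
Formula \eqref{eq:two} with $U=e^{i\xi\cdot x}$ reads $L_\xi(1+i\xi\cdot w)=i\bar b\cdot\xi+c_{jk}\xi_j\xi_k+O(|\xi|^3)$. Thus $\phi_\xi=1+i\xi\cdot w+O(|\xi|^2)$. Since $\lambda=\ell_0L_\xi\phi_\xi$ and $\ell_0L_\xi=O(|\xi|)$, we also get
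\[
\lambda(\xi)=i\bar b\cdot\xi+a^*\xi\cdot\xi+O(|\xi|^3).
\]

If $\bar b=0$, put $\rho(\xi)=|\xi|$ and $[\nu]=|\nu|$ for a multi-index $\nu$. Otherwise, take orthonormal coordinates for $\xi$ with first axis along $\bar b$, and put $\rho(\xi)=|\xi_1|^{1/2}+|P\xi|$ and $[\nu]=|\nu|+\nu_1$. We say that $\sigma$ has order $k$ if $|\partial^\nu\sigma|\leq C_\nu\rho^{k-[\nu]}$ for all $\nu$. A symbol of order $0$ satisfies $|\xi^\nu\partial^\nu\sigma|\leq C_\nu$, so it is a multiplier of $L^t$ by the Marcinkiewicz theorem \cite[Chapter IV]{St}.

The symbol $\bar\lambda$ has order $2$, with $|\bar\lambda|\geq c\rho^2$. Near the origin, $\lambda-\bar\lambda$ has order $3$. Hence, on a small ball $B_{2\delta}$, the function $1/\lambda$ has order $-2$ and $1/\lambda-1/\bar\lambda$ has order $-1$. Fix an even cutoff $\chi\in C_c^\infty(B_\delta)$ equal to $1$ near $0$. Since $P\xi$ has order $1$ and $(I-P)\xi$ has order $2$, the symbols
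\begin{equation}\label{eq:mult}
\chi\,\frac{\xi_j\xi_l}{\lambda},\qquad (1-\chi)\frac{P\xi}{\bar\lambda},\qquad \chi\,\frac{\xi}{\lambda}-\frac{P\xi}{\bar\lambda}
\end{equation}
have order $0$.

We now define
\[
Tg(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\Big(e^{i\xi\cdot x}(L_\xi^{-1}g_\xi)(x)-\chi(\xi)\lambda(\xi)^{-1}\ell_\xi g_\xi\Big)d\xi .
\]
The integrand is $O(|\xi|^{-1})$ in $W^{2,t}_{loc}$, so the integral converges, and $L_{per}Tg=g$. Moreover $D^kT=\Op((D+i\xi)^kL_\xi^{-1})$. The contribution of $(1-\chi)L_\xi^{-1}+\chi F_\xi$ is bounded by (a). Since $(D+i\xi)^k\phi_\xi=i\xi_jD^k\Phi_j+O(|\xi|^2)$ for $k=1,2$, Taylor's formula writes the remaining symbol as
\[
\chi\,\frac{i\xi_j}{\lambda}\,D^k\Phi_j\,\ell_0
\]
plus finitely many terms of type (b) with $\sigma=\chi\xi_j\xi_l/\lambda$. Finally $\ell_0g_\xi$ is the Fourier transform of $m_{per}g$, and $K$ has symbol $iP\xi/\bar\lambda$. The last multiplier in \eqref{eq:mult} therefore gives \eqref{eq:rep}.

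We shall need three complements. Write $\mathcal Rg=|\mathcal R_1g|+|\mathcal R_2g|$. First, $W^{1,q}(Q)\subset L^{q^*}(Q)$, so \eqref{eq:rep} bounds $\|\nabla u\|_{L^{q^*}(z+Q)}$ by $C\|h\|_{L^{q^*}(z+Q)}+C\|\mathcal Rg\|_{L^q(z+Q)}$. Summing over $z\in\ZZ^d$ and using $\ell^q\subset\ell^{q^*}$, we find
\begin{equation}\label{eq:per}
\|\nabla Tg\|_{q^*}\leq C\|g\|_q .
\end{equation}
Second, for $g\in L^q\cap L^{q^*}$,
\begin{equation}\label{eq:h}
\|h\|_{q^*}\leq C\big(\|\nabla Tg\|_{q^*}+\|g\|_{q^*}\big).
\end{equation}
Indeed, let $h^0=\chi(D)h$. By \eqref{eq:mult} and \eqref{eq:rep}, both $h-h^0$ and $\nabla Tg-h^0-h^0_j\nabla w_j$ are bounded by $C\|g\|_{q^*}$ in $L^{q^*}$. As $\nabla w_j$ is periodic with mean zero, the operator $\chi_1(D)$ annihilates $h_j^0\nabla w_j$, while it fixes $h^0$. This gives \eqref{eq:h}.

Third, if $L_{per}u=0$ and $\nabla u\in L^{q^*}$, then $u$ is constant. For $z\in\ZZ^d$, the solution $u(\cdot+z)-u$ lies in $L^{q^*}$, hence tends to zero at infinity, hence vanishes. So $u$ is periodic, and $\nabla u=0$.

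\medskip
\noindent{\it Step 2: the homogenized operator with a critical drift.} We prove that, for every vector field $\gamma$ with $\|\gamma\|_N\leq M$ and every $G\in L^q$,
\begin{equation}\label{eq:const}
\|G\|_q\leq C(\bar L,q,M)\,\|G+\gamma\cdot KG\|_q .
\end{equation}

Suppose first that $\bar b\neq0$, and let $\|K\|$ be the norm of $K:L^q\to L^{q^*}$. Cut $\RR^d$ into consecutive slabs $\Sigma_1,\dots,\Sigma_n$ orthogonal to $\bar b$, with $\|K\|\,\|\gamma\|_{L^N(\Sigma_k)}\leq1/2$ and $n\leq1+(2M\|K\|)^N$. The kernel of $K$ is supported in $\{x\cdot\bar b\geq0\}$. Therefore the numbers $y_k=\|G\|_{L^q(\Sigma_1\cup\dots\cup\Sigma_k)}$ satisfy
\[
y_k\leq y_{k-1}+\|G+\gamma\cdot KG\|_q+\tfrac12y_k,\qquad y_0=0,
\]
and \eqref{eq:const} follows.

If $\bar b=0$, we may assume $\bar L=-\Delta$. Suppose that $\|G_n\|_q=1$, $\|\gamma_n\|_d\leq M$ and $G_n+\gamma_n\cdot h_n\to0$ in $L^q$, where $h_n=KG_n$. Then $\|\nabla h_n\|_q\leq C$ and $\|h_n\|_{q^*}\geq c>0$. We use the refined Sobolev inequality \cite{Le}
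\[
\|h\|_{q^*}\leq C\|\nabla h\|_q^{q/q^*}\Big(\sup_{t>0}t^{d/(2q^*)}\|e^{t\Delta}h\|_\infty\Big)^{1-q/q^*}.
\]
The problem is invariant under translations and dilations, so we may assume $|e^\Delta h_n(0)|\geq c'>0$. Along a subsequence, $G_n\rightharpoonup G$ in $L^q$, $\gamma_n\rightharpoonup\gamma$ in $L^d$, and $h_n\rightharpoonup h=KG\neq0$ in $L^{q^*}$. Since $d'<q^*$, Rellich's theorem gives $h_n\to h$ in $L^{d'}_{loc}$. Hence $G+\gamma\cdot h=0$. We show that this forces $h=0$.

Let $d\geq3$. Suppose that $G\in L^t$ with $1<t<d$, and let $1<\tau\leq t^*$, $\tau<d$. Write $\gamma=\gamma^1+\gamma^2$, with $\gamma^1$ small in $L^d$ and $\gamma^2$ bounded with compact support. Then $G+\gamma^1\cdot KG=-\gamma^2\cdot h\in L^t\cap L^\tau$, so $G\in L^\tau$ by (N). After finitely many such steps, $G\in L^{2d/(d+2)}$. Thus $h=\nabla H\in L^2$, with $H\in L^{2d/(d-2)}$ and $-\Delta H+\gamma\cdot\nabla H=0$. If $H\neq0$, we may assume $\operatorname{ess\,sup}H>0$. For $0<k<\operatorname{ess\,sup}H$, testing with $(H-k)^+$ and using the Sobolev inequality gives
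\[
1\leq C\|\gamma\|_{L^d(\{H>k,\ \nabla H\neq0\})}.
\]
The right-hand side tends to zero as $k\uparrow\operatorname{ess\,sup}H$, a contradiction.

For $d=2$ we recall the Liouville argument of \cite{BU}. The function $\phi=h_1-ih_2\in L^{q^*}$ satisfies $\bar\partial\phi=\sigma\phi$ for some $\sigma\in L^2$. Choose $\omega$ with $\bar\partial\omega=\sigma$ and $\nabla\omega\in L^2$. The mean $\omega_R$ of $\omega$ over $B_R$ is $O(\sqrt{\log R})$. By Trudinger's inequality, every power of $e^{|\omega-\omega_R|}$ has bounded mean over $B_R$. The function $e^{-\omega}\phi$ is entire, and the mean of its modulus over $B_R$ is at most $Ce^{C\sqrt{\log R}}R^{-2/q^*}$, which tends to zero. Hence $\phi=0$, and \eqref{eq:const} is proved.

\medskip
\noindent{\it Step 3: uniqueness.} Since $h=Ph$, formula \eqref{eq:rep} gives
\begin{equation}\label{eq:LT}
\tilde LTg=\beta\cdot K(m_{per}g)+\mathcal Vg,\qquad \mathcal Vg=\tilde b\cdot\mathcal R_1g-\tilde a:\mathcal R_2g .
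\end{equation}
Thus $S=LT=I+\tilde LT$ is bounded on $L^t$ for $1<t<N$. For these $t$, the norm of
\[
E_R=\one_{\{|x|>R\}}\tilde LT
\]
on $L^t$ tends to zero as $R\to\infty$. The same is true of $\one_{\{|x|>R\}}\mathcal V$ for all $1<t<\infty$.

Let $Lu=0$ with $\nabla u\in L^{q^*}$. By interior estimates, $u\in C^2$ and $\nabla u,D^2u\in L^{q^*}\cap L^\infty$. Put $g=L_{per}u=-\tilde Lu\in L^{q^*}$. We first show that $g\in L^q$.

Let $u_n=\zeta(x/n)(u-c_n)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$ and $c_n$ is the mean of $u$ over $B_{2n}\setminus B_n$. By Poincar\'e's inequality, $\nabla u_n\to\nabla u$ in $W^{1,q^*}$. By Step 1, $u_n=TL_{per}u_n$, and by \eqref{eq:h} the corresponding fields $h_n$ converge in $L^{q^*}$. Hence the two identities for $D^ku$ in \eqref{eq:rep} hold with some $h=Ph\in L^{q^*}$. Consequently
\[
g+\one_{\{|x|>R\}}\mathcal Vg=-\one_{\{|x|>R\}}\beta\cdot h-\one_{\{|x|\leq R\}}\tilde Lu\ \in L^q\cap L^{q^*},
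\]
and (N) gives $g\in L^q$.

It follows that $u=Tg$ and that $g+E_Rg=-\one_{\{|x|\leq R\}}\tilde Lu$ is bounded with compact support. By (N) again, $g\in L^t$ for all $1<t<N$. By \eqref{eq:per},
\begin{equation}\label{eq:all}
\nabla u\in L^\tau\qquad\text{for all }\tau>N'.
\end{equation}
If $N\geq3$, we may take $\tau<d$. Then $u$ differs from a constant by a Lipschitz function in $L^{d\tau/(d-\tau)}$, so it has a limit at infinity. By the maximum principle, $u$ is constant.

There remains the case $N=2$, that is, $d=2$ and $\bar b=0$. Here $\Phi$ is a diffeomorphism of $\RR^2$ (see \cite{AN,HM}), for the following reason. For $p\neq0$, the function $\phi=\partial_z(p\cdot\Phi)$ is periodic and not identically zero, and $|\bar\partial\phi|\leq k|\partial\phi|+C|\phi|$ with $k<1$. By the Bers--Nirenberg representation \cite{BN}, its zeros are isolated and have positive winding number. These numbers add up to zero over a period cell, so $\phi$ has no zero. Thus $\det\nabla\Phi\neq0$. As $\Phi-x$ is periodic, $\Phi$ is a bi-Lipschitz diffeomorphism.

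The function $v=u\circ\Phi^{-1}$ solves a uniformly elliptic equation in non-divergence form whose drift is $\beta\circ\Phi^{-1}\in L^2(\RR^2)$. For such equations the Harnack inequality holds on all balls, with a constant depending only on the ellipticity and on the $L^2$ norm of the drift (\cite{Sa}; see also \cite{Mo}). Hence there is $\kappa>0$ such that
\[
\osc_{B_{R_0}}v\leq C(R_0/R)^\kappa\osc_{B_R}v\qquad(0<R_0<R).
\]
By \eqref{eq:all} and Morrey's inequality, $\osc_{B_R}v\leq C_\tau R^{1-2/\tau}$ for every $\tau>2$. Taking $1-2/\tau<\kappa$ and $R\to\infty$, we see that $v$ is constant.

\medskip
\noindent{\it Step 4: a uniform a priori bound.} Let $\mathcal C$ be the class of defects satisfying \eqref{eq:hyp} with fixed $\alpha,\Lambda,r,s$, and $\|\tilde a\|_r+\|\tilde b\|_s+\|\beta\|_N\leq M$. It is invariant under integer translations. By the Arzel\`a--Ascoli theorem and Fatou's lemma, it is compact for locally uniform convergence. We claim that
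\begin{equation}\label{eq:apriori}
\|g\|_q\leq C\|Sg\|_q,\qquad g\in L^q,
\end{equation}
with one constant for all of $\mathcal C$.

Multiply \eqref{eq:LT} by $m_{per}$, and apply \eqref{eq:const} with $G=m_{per}g$ and $\gamma=m_{per}\beta$. This gives
\[
\|g\|_q\leq C\|Sg\|_q+C\|V\,\mathcal Rg\|_q .
\]
For small $\eta>0$, the part of the last term where $V\leq\eta$ is absorbed by the left-hand side. By the H\"older and Lebesgue bounds defining $\mathcal C$, the number of cubes $z+Q$ that meet $\{V>\eta\}$ is bounded uniformly over $\mathcal C$. Therefore
\begin{equation}\label{eq:loc}
\|g\|_q\leq C\|Sg\|_q+C\sup_{z\in\ZZ^d}\|\mathcal Rg\|_{L^q(z+Q)} .
\end{equation}

If \eqref{eq:apriori} fails, there are operators $L_n$ with defects in $\mathcal C$, and functions $g_n$ with $\|g_n\|_q=1$ and $L_nTg_n\to0$ in $L^q$. By \eqref{eq:loc}, after integer translations,
\begin{equation}\label{eq:conc}
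\|\mathcal Rg_n\|_{L^q(Q)}\geq c>0 .
\end{equation}
Normalize $u_n=Tg_n$ by $\int_Qu_n=0$. Along a subsequence, the defects converge locally uniformly to an element of $\mathcal C$, $g_n\rightharpoonup g$ in $L^q$, and $u_n\rightharpoonup u=Tg$ in $W^{2,q}_{loc}$. The limit operator annihilates $u$, so $u=0$ and $g=0$ by Step 3. Then $\nabla u_n\to0$ in $L^q_{loc}$, and \eqref{eq:int} for $L_n$ gives $D^2u_n\to0$ in $L^q_{loc}$.

Also $K(m_{per}g_n)\to0$ in $L^q(Q)$. Indeed, the kernel of $K$ is a limit in $L^1+L^{q'}$ of test functions, so $K:L^q\to L^q(Q)$ is compact. Now \eqref{eq:rep} shows that $\mathcal Rg_n\to0$ in $L^q(Q)$, which contradicts \eqref{eq:conc}.

\medskip
\noindent{\it Step 5: continuation.} For $0\leq\theta\leq1$, the defect $\theta(\tilde a,\tilde b)$ belongs to $\mathcal C$. So \eqref{eq:apriori} holds uniformly for the operators $I+\theta\tilde LT$. By the method of continuity \cite[Theorem 5.2]{GT}, $S$ is an isomorphism of $L^q$, with $\|S^{-1}\|\leq C$. The function $u=TS^{-1}f$ solves $Lu=f$, and $L_{per}u=S^{-1}f$. Estimate \eqref{eq:main1} follows from \eqref{eq:per}. Estimate \eqref{eq:main2} follows by integrating the $q^*$-th power of \eqref{eq:int} over $x$. \fin

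\bigskip

We turn to the correctors. In the centered case every $p\in\RR^d$ is allowed in the next statement.

\begin{corollary}\label{cor:corr}
Assume \eqref{eq:dec}-\eqref{eq:hyp} and $\beta\in L^{N,1}$. For every $p\in\bar b^\perp$, the equation $Lw_p=-b\cdot p$ has a solution $w_p=p\cdot w+\tilde w_p$ such that $\nabla\tilde w_p$ tends to zero at infinity. In particular $w_p$ is strictly sublinear. If $\beta\in L^t$ with $1<t<N$, one can take $\nabla\tilde w_p,D^2\tilde w_p\in L^{t^*}$, and this determines $\tilde w_p$ up to a constant.
\end{corollary}

\noindent{\bf Proof of Corollary~\ref{cor:corr}}
The equation is $L\tilde w_p=-\beta\cdot p$, so the last assertion is Proposition~\ref{prop:main} with $q=t$.

In general, the operators $\mathcal R_k$ are bounded on $L^{N,1}$ by interpolation. With \eqref{eq:K}, this extends $T$ and \eqref{eq:rep} to $L^{N,1}$. By \eqref{eq:LT}, the norm of $E_R$ on $L^{N,1}$ tends to zero as $R\to\infty$. For large $R$, let $g\in L^{N,1}$ solve $g+E_Rg=-\beta\cdot p$. Then $LTg=-\beta\cdot p+f$, where $f=\one_{\{|x|\leq R\}}\tilde LTg\in L^q$ for any $1<q<N$. Let $v$ be the solution of $Lv=f$ given by Proposition~\ref{prop:main}, and put $\tilde w_p=Tg-v$. It solves the equation, and $\nabla\tilde w_p\in C_0+L^{N,1}+L^{q^*}$. Since $\beta\in C_0$, interior estimates give $\nabla\tilde w_p\in C_0$. \fin

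\bigskip

The next result shows that Proposition~\ref{prop:main} has the optimal range for \emph{every} background.

\begin{proposition}\label{prop:sharp}
Fix $a^{per}$, $b^{per}$, and exponents $1\leq r,s<\infty$, $1\leq q<N$. Consider the inequality
\begin{equation}\label{eq:weak}
\|\nabla u\|_{q^*}\leq C\big(\|Lu\|_q+\|Lu\|_{q^*}\big),\qquad u\in C_c^2(\RR^d),
\end{equation}
where $C$ may depend on the defect. It holds for all defects satisfying \eqref{eq:hyp}, for some $\Lambda$, if and only if \eqref{eq:range} holds. Even without defect, it fails if $q^*$ is replaced by a smaller exponent.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{prop:sharp}}
Sufficiency is Proposition~\ref{prop:main} and Remark~\ref{rk:beta}. For the converse we construct test functions.

Let $\mathcal M$ be an operator of the form $\Theta:D^2$ or $\Theta\cdot\nabla$, with $\Theta\in C^{0,\alpha}(\TT)$, and put $e=P\langle m_{per}\mathcal M\Phi\rangle$. Let $\varphi,\gamma\in C_c^\infty$ be scalar functions. We write $\psi_R(x)=\psi(\delta_R^{-1}x)$ and
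\[
L_R=L_{per}+R^{-1}\gamma_R\,\mathcal M .
\]
By \eqref{eq:two}, $L_R(\varphi_R+w_k\partial_k(\varphi_R))$ equals
\[
R^{-2}\Big((\bar b\cdot\nabla\varphi)_R-c_{jk}(\partial_j'\partial_k'\varphi)_R+(\mathcal M\Phi_j)\,(\gamma\partial_j'\varphi)_R\Big)+O(R^{-3}).
\]
The leading part is a finite sum of terms $R^{-2}\mu\,\psi_R$ with $\mu$ periodic and H\"older continuous. For each of them we add $R^{-2}v\,\psi_R$ to the test function, where $v$ is a periodic solution of $L_{per}v=\langle m_{per}\mu\rangle-\mu$. We obtain $u_R\in C_c^2$, supported in the support of $\varphi_R$, such that
\begin{align*}
\nabla u_R&=R^{-1}(\partial_j'\varphi)_R\nabla\Phi_j+O(R^{-2}),\\
L_Ru_R&=R^{-2}(\bar L\varphi+\gamma\,e\cdot\nabla\varphi)_R+O(R^{-3}).
\end{align*}
Since $\langle\nabla\Phi\rangle=I$, the field $R(\nabla u_R)\circ\delta_R$ converges weakly to $\nabla'\varphi$. Hence, for $1\leq t<\infty$,
\begin{equation}\label{eq:scal}
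\begin{split}
\liminf_{R\to\infty}R^{1-N/t}\|\nabla u_R\|_t&\geq\|\nabla'\varphi\|_t,\\
\lim_{R\to\infty}R^{2-N/t}\|L_Ru_R\|_t&=\|\bar L\varphi+\gamma\,e\cdot\nabla\varphi\|_t .
\end{split}
\end{equation}
With $\gamma=0$, this proves the last assertion. It also gives
\begin{equation}\label{eq:ratio}
\liminf_{R\to\infty}\frac{\|\nabla u_R\|_{q^*}}{\|L_Ru_R\|_q+\|L_Ru_R\|_{q^*}}\geq\frac{\|\nabla'\varphi\|_{q^*}}{\|\bar L\varphi+\gamma\,e\cdot\nabla\varphi\|_q}.
\end{equation}

Let $q=1$ and $\gamma=0$. Take for $\varphi$ the mollifications of $\zeta\Gamma$, with $\zeta$ a cutoff equal to $1$ near the origin. Then $\|\bar L\varphi\|_1$ stays bounded. But $\|\nabla'\varphi\|_{N'}\to\infty$, because $\nabla'\Gamma$ is homogeneous of degree $1-N$. So \eqref{eq:weak} fails without any defect.

Now let $q>1$ and suppose that $e\neq0$. Let $\varphi$ be the standard radial bump function, so that $e\cdot\nabla\varphi\neq0$ almost everywhere on its support. For $\eta>0$ take
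\[
\gamma=-\frac{(e\cdot\nabla\varphi)\,\bar L\varphi}{(e\cdot\nabla\varphi)^2+\eta},\qquad\text{so that}\qquad \bar L\varphi+\gamma\,e\cdot\nabla\varphi=\frac{\eta\,\bar L\varphi}{(e\cdot\nabla\varphi)^2+\eta}.
\]
The last function tends to zero in $L^q$ as $\eta\to0$. On the other hand, for fixed $\gamma$, the coefficient $R^{-1}\gamma_R\Theta$ tends to zero as $R\to\infty$, both in $C^{0,\alpha}$ and in $L^t$ for every $t>N$.

Fix $t>N$ and a small $\epsilon>0$. For each $n$, choose $\eta$ and then $R$ so that the quotient on the left of \eqref{eq:ratio} exceeds $n$ and the coefficient has norm at most $2^{-n}\epsilon$ in $C^{0,\alpha}\cap L^t$. Translate these configurations by integer vectors so that the supports of the functions $\varphi_R$ are disjoint, and add the coefficients. The sum is an admissible defect in $L^t$. Each test function meets only its own coefficient, so \eqref{eq:weak} fails.

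It remains to find $\mathcal M$ with $e\neq0$. If $s>N$, take $\mathcal M=m_{per}^{-1}\,p\cdot\nabla$ with $0\neq p\in\bar b^\perp$, which gives $e=p$. (If $m_{per}$ has a H\"older exponent smaller than $\alpha$, replace $m_{per}^{-1}$ by a close smooth approximation.) The resulting defect has $\tilde a=0$. If $r>N$ and $Pb^{per}\not\equiv0$, choose $p\in\bar b^\perp$ with $p\cdot b^{per}\not\equiv0$. Then $p\cdot w$ is not constant, and $\mathcal M=D^2(p\cdot w):D^2$ gives $e\cdot p=\langle m_{per}|D^2(p\cdot w)|^2\rangle>0$. The resulting defect has $\tilde b=0$. \fin

\begin{remark}\rm
When $\bar b\neq0$, Proposition~\ref{prop:main} also gives \eqref{eq:old} with its original exponents, for all $1\leq q<d$. If $1/\tau=1/q-1/d$, then $\tau=q_1^*$ for some $q_1\in(q,\tau)$, and $L^q\cap L^\tau\subset L^{q_1}$.
\end{remark}

\section{Existence of the invariant measure}\label{sec:inv}

In this section we assume $\beta\in L^{N,1}$ and look for a solution, close to $m_{per}$ at infinity, of
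\begin{equation}\label{eq:adj}
L^*m=-\partial_i\big(\partial_j(a_{ij}m)+b_im\big)=0 .
\end{equation}
We use the local theory of this equation \cite{BS}. Under \eqref{eq:hyp}, every locally integrable solution $\mu$ is H\"older continuous, with $\|\mu\|_{C^{0,\alpha'}(B_1(x))}\leq C\|\mu\|_{L^1(B_2(x))}$ for some $\alpha'>0$ and $C$ independent of $x$. Nonnegative solutions satisfy the Harnack inequality.

The estimate fails in $L^1$, so the duality has to be set in a smaller space. Choose $1<q<N$ such that $V\in L^{q'}$, and let $Y=L^1\cap L^q$. By \eqref{eq:K}, \eqref{eq:LT} and H\"older's inequality in Lorentz spaces,
\[
\|E_Rg\|_1\leq C\|\one_{\{|x|>R\}}\beta\|_{L^{N,1}}\|g\|_1+C\|\one_{\{|x|>R\}}V\|_{q'}\|g\|_q .
\]
Hence the norm of $E_R$ on $Y$ tends to zero as $R\to\infty$. For $f\in Y$, the function $g=S^{-1}f\in L^q$ satisfies
\[
g+E_Rg=f-\one_{\{|x|\leq R\}}\tilde LTg ,
\]
and the right-hand side is bounded in $Y$ by $C_R\|f\|_Y$. The Neumann series shows that $S^{-1}$ is bounded on $Y$. We may therefore define $m\in Y'=L^\infty+L^{q'}$ by
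\[
\int mf=\int m_{per}\,S^{-1}f,\qquad f\in Y .
\]
For $\varphi\in C_c^2$ we have $S^{-1}L\varphi=L_{per}\varphi$, so $m$ solves \eqref{eq:adj}. It is thus bounded and uniformly H\"older continuous. The difference $\tilde m=m-m_{per}$ satisfies
\begin{equation}\label{eq:mt}
\int\tilde mf=-\int m_{per}\,\tilde LTS^{-1}f .
\end{equation}

We next show that $\tilde m$ vanishes at infinity. Apply \eqref{eq:mt} to $f(\cdot-x_n)$, where $f\in C_c^\infty$ and $|x_n|\to\infty$. These functions are bounded in $Y$ and tend weakly to zero in $L^q$. So the part of the right-hand side over $B_R$ tends to zero. The part over the complement is at most $C\|E_R\|_{Y\to Y}$, which is arbitrarily small. Hence $\tilde m(\cdot+x_n)\to0$ in the sense of distributions, and by equicontinuity $\tilde m\in C_0$.

Positivity and uniqueness follow from one observation: \emph{a solution $\mu$ of \eqref{eq:adj} that is positive outside a compact set is nonnegative.} To prove it, let $0\leq f\in C_c^\infty$, $f\neq0$. Let $B$ be a ball containing the support of $f$, with $\mu>0$ near $\partial B$. The solution of $Lv=f$ in $B$, $v=0$ on $\partial B$, is positive in $B$. Take $\eta>0$ so small that $\mu>0$ and $f=0$ on $\{v<\eta\}$. Let $F$ be smooth and convex, with $F=0$ near $0$ and $F'=1$ on $[\eta,\infty)$. Then $F(v)\in C_c^2(B)$, and testing \eqref{eq:adj} with it gives
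\[
\int\mu f=\int\mu\,F''(v)\,a\nabla v\cdot\nabla v\geq0 .
\]
This proves the observation. It gives $m\geq0$, and the Harnack inequality then gives $\inf m>0$. If $\mu\in C_0$ solves \eqref{eq:adj}, it gives $\epsilon m\pm\mu\geq0$ for every $\epsilon>0$, so $\mu=0$.

Finally, suppose that $\beta\in L^t$ and $V\in L^{t^*}$ for some $1<t<N$. We may run the construction with $q'=t^*$, that is, $q^*=t'$. Then \eqref{eq:LT} and \eqref{eq:mt} give
\[
\Big|\int\tilde mf\Big|\leq C\big(\|\beta\|_t+\|V\|_{t^*}\big)\|f\|_q ,
\]
so $\tilde m\in L^{t^*}$. We have proved the following statement.

\begin{corollary}\label{cor:inv}
Assume \eqref{eq:dec}-\eqref{eq:hyp} and $\beta\in L^{N,1}$. Equation \eqref{eq:adj} has exactly one solution $m$ with $m-m_{per}\in C_0$. It is uniformly H\"older continuous and bounded away from zero. If $\beta\in L^t$ and $\tilde a,\tilde b\in L^{t^*}$ for some $1<t<N$, then $m-m_{per}\in L^{t^*}$.
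\end{corollary}

\begin{remark}[On the Lorentz exponent]\label{rk:loglog}\rm
Already for the Laplacian, $L^{d,1}$ cannot be replaced by $L^{d,\theta}$ with $\theta>1$, and in particular not by $L^d$. Take $L=-\Delta+\nabla\psi\cdot\nabla$ with $\psi=\log\log(3+|x|^2)$. Then $\beta=\nabla\psi\in L^{d,\theta}$ for all $\theta>1$. If $L^*m=0$ and $m\to1$ at infinity, then $v=me^\psi$ solves $Lv=0$ and tends to $+\infty$. This contradicts the strong maximum principle.
\end{remark}

\section{Application to homogenization}\label{sec:hom}

We now assume $\bar b=0$, so that $N=d$.

We first revisit the passage to divergence form. Suppose that $\tilde a,\tilde b\in L^t$ with $1<t<d$, and let $m$ be given by Corollary~\ref{cor:inv}. The field $J_k=mb_k+\partial_j(ma_{jk})$ is divergence free. If $\mathcal B$ is skew-symmetric and $\partial_j\mathcal B_{jk}=J_k$, then
\begin{equation}\label{eq:div}
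mLu=-\div(\mathcal A\nabla u),\qquad\mathcal A=ma-\mathcal B .
\end{equation}
The periodic field $J^{per}$ has mean $\bar b=0$, so it has a periodic H\"older continuous potential $\mathcal B^{per}$. In \cite[Section 4]{BLL2}, the defect $\mathcal B-\mathcal B^{per}$ is placed in $L^\tau$ with $1/\tau=1/t-2/d$, which requires $t<d/2$. We show that one can take $\tau=t^*$ for all $t<d$. For $d=2$ this is proved in \cite{HM}.

Let $\mathcal D$ be the space of divergences of vector fields in $L^{t^*}$. It contains $L^t$, by the Hardy--Littlewood--Sobolev inequality. In
\[
\tilde J_k=J_k-J_k^{per}=\tilde m\,b_k^{per}+m\,\tilde b_k+\partial_j\big(\tilde m\,a_{jk}^{per}+m\,\tilde a_{jk}\big),
\]
the last two terms thus belong to $\mathcal D$. For the first one we use a cancellation. For $\varphi\in C_c^\infty$, the equations satisfied by $m$ and $m_{per}$ give
\[
\int\tilde m\,L_{per}(w_k\varphi)=-\int m\,\tilde L(w_k\varphi).
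\]
Here $L_{per}(w_k\varphi)$ equals $-b_k^{per}\varphi$ plus a combination of $\nabla\varphi$ and $D^2\varphi$ with bounded coefficients. Hence
\[
\tilde m\,b_k^{per}=F^0+\partial_iF^1_i+\partial_{ij}F^2_{ij},\qquad F^0\in L^t,\quad F^1,F^2\in L^{t^*}.
\]
It follows that $\chi(D)(\tilde mb_k^{per})\in\mathcal D$. Also $(1-\chi(D))(\tilde mb_k^{per})\in\mathcal D$, simply because $\tilde mb_k^{per}\in L^{t^*}$. So $\tilde J_k\in\mathcal D$, and the Calder\'on--Zygmund inequality gives
\[
\tilde{\mathcal B}_{jk}=\Delta^{-1}\big(\partial_j\tilde J_k-\partial_k\tilde J_j\big)\in L^{t^*}.
\]
Since $\div\tilde J=0$, we have $\partial_j\tilde{\mathcal B}_{jk}=\tilde J_k$. As $\Delta\tilde{\mathcal B}$ is a sum of first and second derivatives of uniformly H\"older continuous functions, $\tilde{\mathcal B}$ is uniformly H\"older continuous. Therefore \eqref{eq:div} holds with a bounded, coercive and H\"older continuous matrix $\mathcal A$ that differs from a periodic one by an element of $L^{t^*}$. This is the class of coefficients treated in \cite{BLL1,BJL}.

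\medskip

By Remark~\ref{rk:loglog}, this reduction is not available at the critical exponent. Homogenization nevertheless holds there, because \eqref{eq:main1} is invariant under scaling.

\begin{proposition}\label{prop:hom}
Assume \eqref{eq:dec}-\eqref{eq:hyp}, $\bar b=0$ and $\beta\in L^d$. Let $f\in L^q(\Omega)$ with $d/2<q<\infty$. Let $u^\varepsilon$ and $u^*$ be the solutions in $W^{2,q}\cap W^{1,q}_0(\Omega)$ of \eqref{eq:eps} and of $-a^*_{ij}\partial_{ij}u^*=f$. Then $u^\varepsilon\to u^*$ uniformly on $\Omega$. If moreover $f\in C^\infty(\overline\Omega)$, $\beta\in L^t$ and $\tilde a,\tilde b\in L^{t^*}$ for some $d/2<t<d$, then
\begin{equation}\label{eq:rate}
\|u^\varepsilon-u^*\|_{L^\infty(\Omega)}\leq C\,\varepsilon^{d/t-1},\qquad 0<\varepsilon\leq1 .
\end{equation}
In particular \eqref{eq:rate} holds if $\tilde a,\tilde b\in L^t$.
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{prop:hom}}
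We may assume $q<d$, and then $q^*>d$. Let $L^\varepsilon$ be the operator in \eqref{eq:eps}, and let $z\in W^{2,q}(\Omega)$. Rescaling Proposition~\ref{prop:main}, we find $v$ on $\RR^d$ with $L^\varepsilon v=\one_\Omega L^\varepsilon z$ and $\|\nabla v\|_{q^*}\leq C\|L^\varepsilon z\|_{L^q(\Omega)}$, uniformly in $\varepsilon$. Morrey's inequality for $v$ and the maximum principle for $z-v$ give
\begin{equation}\label{eq:abp}
\|z\|_{L^\infty(\Omega)}\leq\|z\|_{L^\infty(\partial\Omega)}+C\|L^\varepsilon z\|_{L^q(\Omega)} .
\end{equation}
By density, it now suffices to treat smooth $f$, for which $u^*$ is smooth up to the boundary.

Let $w_{jk}$ be periodic solutions of $L_{per}w_{jk}=c_{jk}-\langle m_{per}c_{jk}\rangle$, and set
\[
z^\varepsilon=u^*+\varepsilon\,w_j(x/\varepsilon)\,\partial_ju^*+\varepsilon^2w_{jk}(x/\varepsilon)\,\partial_{jk}u^* .
\]
By \eqref{eq:two} and \eqref{eq:beta},
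\[
L^\varepsilon z^\varepsilon=f+\varepsilon^{-1}\beta(x/\varepsilon)\cdot\nabla u^*+O\big(\varepsilon+V(x/\varepsilon)\big).
\]
Applying \eqref{eq:abp} to $u^\varepsilon-z^\varepsilon$, we obtain
\[
\|u^\varepsilon-u^*\|_{L^\infty(\Omega)}\leq C\Big(\varepsilon+\|\varepsilon^{-1}\beta(\cdot/\varepsilon)\|_{L^q(\Omega)}+\|V(\cdot/\varepsilon)\|_{L^q(\Omega)}\Big).
\]
The last term tends to zero by dominated convergence. The middle term is at most $C\|\beta\|_d$, and also at most $\varepsilon^{d/q-1}\|\beta\|_q$. Approximating $\beta$ in $L^d$ by test functions, we see that it tends to zero as well. For \eqref{eq:rate}, take $q=t$ and note that $\|V(\cdot/\varepsilon)\|_{L^t(\Omega)}\leq C\varepsilon^{d/t^*}\|V\|_{t^*}$, where $d/t^*=d/t-1$. \fin

\begin{remark}[On the sharpness of Proposition~\ref{prop:hom}]\rm
Let $L=-\Delta+\nabla\psi\cdot\nabla$ with $\psi$ radial and nondecreasing, and take $\Omega=B_1$, $f=1$. Integrating the radial equation gives
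\begin{align*}
u^\varepsilon(0)-u^*(0)&=\int_0^1\!\!\int_0^\varrho\Big(\frac\sigma\varrho\Big)^{d-1}\Big(e^{\psi(\varrho/\varepsilon)-\psi(\sigma/\varepsilon)}-1\Big)d\sigma\,d\varrho\\
&\geq c\Big(\psi\big(\tfrac3{4\varepsilon}\big)-\psi\big(\tfrac1{2\varepsilon}\big)\Big).
\end{align*}
For $\psi=\log(1+|x|^2)$, the defect lies in $L^s$ for every $s>d$, and $u^\varepsilon$ does not converge uniformly to $u^*$. For the function $\psi$ of Remark~\ref{rk:loglog}, the defect lies in $L^d$ and the error is at least $c/|\log\varepsilon|$, so there is no algebraic rate at the critical exponent. For $\psi=-(1+|x|^2)^{-\nu/2}$ with $\nu>d/t-1$, the defect lies in $L^t$ and the error is at least $c\,\varepsilon^\nu$. The exponent in \eqref{eq:rate} therefore cannot be increased.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} G. Alessandrini, V. Nesi, Univalent $\sigma$-harmonic mappings, Arch. Ration. Mech. Anal. 158 (2001).

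\bibitem{AL} M. Avellaneda, F.-H. Lin, $L^p$ bounds on singular integrals in homogenization, Comm. Pure Appl. Math. 44 (1991).

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, {\it Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem{BN} L. Bers, L. Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, in {\it Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali} (Trieste, 1954), Cremonese, 1955.

\bibitem{BJL} X. Blanc, M. Josien, C. Le Bris, Precised approximations in elliptic homogenization beyond the periodic setting, Asymptot. Anal. 116 (2020); arXiv:1812.07220.

\bibitem{BLL0} X. Blanc, C. Le Bris, P.-L. Lions, Local profiles for elliptic problems at different scales: defects in, and interfaces between periodic structures, Comm. Partial Differential Equations 40 (2015).

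\bibitem{BLL1} X. Blanc, C. Le Bris, P.-L. Lions, On correctors for linear elliptic homogenization in the presence of local defects, Comm. Partial Differential Equations 43 (2018); arXiv:1801.10335.

\bibitem{BLL2} X. Blanc, C. Le Bris, P.-L. Lions, On correctors for linear elliptic homogenization in the presence of local defects: the case of advection-diffusion, J. Math. Pures Appl. 124 (2019); arXiv:1801.10330.

\bibitem{BS} V. I. Bogachev, S. V. Shaposhnikov, Integrability and continuity of solutions to double divergence form equations, Ann. Mat. Pura Appl. 196 (2017).

\bibitem{BU} R. M. Brown, G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, Comm. Partial Differential Equations 22 (1997).

\bibitem{CV} C. Conca, M. Vanninathan, Homogenization of periodic structures via Bloch decomposition, SIAM J. Appl. Math. 57 (1997).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

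\bibitem{HM} J. Huang, Y. Ma, A two-dimensional structural local-defect theory for scalar non-divergence advection-diffusion homogenization, arXiv:2607.02979 (2026).

\bibitem{JZ} W. Jing, Y. Zhang, On the periodic homogenization of elliptic equations in non-divergence form with large drifts, arXiv:2302.01157 (2023).

\bibitem{Le} M. Ledoux, On improved Sobolev embedding theorems, Math. Res. Lett. 10 (2003).

\bibitem{Mo} C. Mooney, Harnack inequality for degenerate and singular elliptic equations with unbounded drift, J. Differential Equations 258 (2015); arXiv:1407.2874.

\bibitem{MT} M. Murata, T. Tsuchida, Asymptotics of Green functions and Martin boundaries for elliptic operators with periodic coefficients, J. Differential Equations 195 (2003).

\bibitem{NRT} A. Nachman, I. Regev, D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey-Stewartson equation and to the inverse boundary value problem of Calder\'on, Invent. Math. 220 (2020); arXiv:1708.04759.

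\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963).

\bibitem{Sa} M. V. Safonov, Non-divergence elliptic equations of second order with unbounded drift, in {\it Nonlinear partial differential equations and related topics}, Amer. Math. Soc. Transl. Ser. 2, vol. 229, 2010.

\bibitem{St} E. M. Stein, {\it Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
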